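# How a bright state fragments: a sum rule for resonance junctions and the exact distribution of the dilution factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dilution factor of a bright state is the standard measure of intramolecular vibrational energy redistribution (IVR). Its distribution is usually taken from local random matrix theory (LRMT), and resonance junctions are thought to shape it. We give exact results on both points. First, we prove a sum rule for a bright state at a junction with any number of dark states: the volume of detunings that produces a given pattern of intensities is the product of the couplings times a universal density. Second, we deduce the joint law of all line intensities in a Poisson bath, at every coupling strength. It is the law of the Aldous–Pitman fragmentation. This gives the exact distributions of the dilution factor and of the long time survival probability. It also shows that the LRMT formula describes a single intensity-weighted line rather than the dilution factor. Third, we show that the law holds for large Fermi polyads and for tier models with many independent branches of any fixed depth.

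## 1. Introduction

A high resolution spectrum records IVR as a splitting. The zeroth-order bright state $|0\rangle$ shares its intensity among eigenstates $|\alpha\rangle$ with weights $w_\alpha=|\langle\alpha|0\rangle|^2$. Since the experiments of Stewart and McDonald [1], the pattern has been summarized by the dilution factor $\sigma=\sum_\alpha w_\alpha^2$.

Building on work of Logan and Wolynes [2], Leitner and Wolynes [3] obtained the distribution

$$
P_{\rm LRMT}(\sigma)=\frac{\gamma}{\sqrt{\sigma(1-\sigma)^3}}\,e^{-\pi\gamma^2\sigma/(1-\sigma)},\qquad \gamma^2=\frac{3T}{2\pi(1-T)}. \tag{1}
$$

Here $T$ is $2\pi/3$ times the square of the product of the local density of states and the mean absolute coupling. The quantum ergodicity transition is placed at $T=1$. The theory accounts for data on many organic molecules [4].

Karmakar and Keshavamurthy [5] connected this picture to the Arnold web. For a three-mode model they found bimodal dilution factors, in qualitative accord with eq. (1), and strong local mixing near resonance junctions. They asked why LRMT should work for such a system, and noted that little is known about criteria for deciding in advance which junctions matter.

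The same problem arises for doorway states. Kohler, Sommers, Åberg and Guhr [6] computed the mean of $\sigma$ exactly for complex Gaussian couplings. They approximated the distributions of $\sigma$ and of the long time survival probability at weak coupling, and left both open at general coupling. In a companion paper [7], the density (1) appears as a weak coupling approximation for the strongest line, and depends only on the first absolute moment of the couplings. The opposite regime, in which every line inside the band is weak, is treated in ref. [8].

### 1.1 Motivating this work

The distribution of $\sigma$ depends on all the lines together, and the works above do not give their joint law. Three questions follow.

1. Can the effect of a junction on the intensities be computed without perturbation theory?
2. What is the joint law of the intensities in a regular (Poisson) bath?
3. Which features of eq. (1) survive in the exact answer?

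Theorems 1 and 2 answer the first two questions. Section 5 answers the third and solves the open problem of ref. [6] for regular baths. Theorem 3 applies the result to molecular Hamiltonians. To our knowledge these results are new. The limiting law itself was found by Aldous and Pitman [9] in the study of random trees.

## 2. A model for IVR

### 2.1 Choice of Hamiltonian

Diagonalizing any Hamiltonian on the complement of $|0\rangle$, and measuring energies from the bright state, gives

$$
H=\sum_{j=1}^n e_j|j\rangle\langle j|+\sum_{j=1}^n v_j\big(|0\rangle\langle j|+|j\rangle\langle0|\big). \tag{2}
$$

Phases can be absorbed in the states $|j\rangle$, so the $v_j$ are real. Put

$$
F(z)=z+\sum_j\frac{v_j^2}{e_j-z},\qquad g(z)=-\frac1{F(z)}=\sum_\alpha\frac{w_\alpha}{E_\alpha-z}. \tag{3}
$$

The eigenvalues $E_\alpha$ are the zeros of $F$, and $w_\alpha=1/F'(E_\alpha)$. Near a pole,

$$
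F(z)=-\frac{v_j^2}{z-e_j}+(e_j-s_j)+b_j(z-e_j)+\cdots, \tag{4}
$$

where

$$
s_j=\sum_{k\ne j}\frac{v_k^2}{e_j-e_k},\qquad b_j=1+\sum_{k\neq j}\frac{v_k^2}{(e_j-e_k)^2}.
$$

A **regular bath** is a Poisson process $\xi=\{(e_j,v_j)\}$ on $\mathbb R\times(0,\infty)$ with intensity $de\,\nu(dv)$. Here $\nu$ is any nonzero finite measure with a finite second moment, and its mass is the level density $\rho$. We write

$$
\kappa=\int v\,d\nu=\rho\langle|v|\rangle,\qquad t=\sqrt{2\pi}\,\kappa. \tag{5}
$$

For such a bath, the sum in $F$ is taken over $|e_j|\le L$ with $L\to\infty$. To see that it converges, subtract $v^2e/(1+e^2)$ from each term. The differences are absolutely summable, because $\sum_j v_j^2/(1+e_j^2)$ has finite mean. The subtracted terms form a symmetric Poisson sum, which converges because

$$
\iint\min(1,v^4/e^2)\,de\,d\nu=4\int v^2d\nu<\infty .
$$

Thus $F$ is meromorphic and $F(iy)/iy\to1$, so eq. (3) defines intensities with sum 1.

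We will use two properties of the bath.

**(P1)** If thinnings of $\xi$ that are symmetric under $e\to-e$ increase to $\xi$, then their functions $F$ converge in probability, locally uniformly in the upper half plane. This follows by dominated convergence in the two estimates above.

**(P2)** Adding a real constant to $F$ does not change the joint law of the intensities and the eigenvalue differences. Indeed, $\xi$ is stationary, and recentering the cutoff changes the sum by $O(1/L)$ in probability.

### 2.2 Stability of the intensities

We rank the intensities in decreasing order and compare them in $\ell^1$.

**Lemma 1.** Let $F_k$ and $F$ be as above, up to real additive constants, with $F_k\to F$ in the upper half plane. Suppose that each compact interval free of poles of $F$ is eventually free of poles of $F_k$. Then the intensities converge.

*Proof.* The spectral measures converge weakly, since their Stieltjes transforms converge. Enclose a zero of $F$ in a pole-free compact interval. For large $k$, $F_k$ is increasing there, so it has at most one zero there. The intensity of that zero converges to the limiting one. Each limiting line is therefore matched. All total masses equal 1, so the convergence holds in $\ell^1$. ∎

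### 2.3 The Aldous–Pitman law

Let $Z_1,Z_2,\dots$ be independent standard Gaussians. Set $S_0=0$, $S_k=Z_1^2+\dots+Z_k^2$, and

$$
r_k=\frac{t^2}{t^2+S_k},\qquad W_k=r_{k-1}-r_k. \tag{6}
$$

Let $\mathrm{AP}_t$ be the law of the ranked sequence $(W_k)$. Write

$$
f_t(x)=t(2\pi x^3)^{-1/2}e^{-t^2/2x}
$$

for the Lévy density, so that $f_s*f_t=f_{s+t}$. A triangular change of variables shows that $(W_1,\dots,W_k)$ has density

$$
\frac{f_t(r_k)}{f_t(1)}\prod_{i=1}^k\frac{t}{r_{i-1}\sqrt{2\pi w_i}},\qquad r_i=1-w_1-\dots-w_i. \tag{7}
$$

Aldous and Pitman [9] showed that $\mathrm{AP}_t$ is the law of the ranked points of a Poisson process of intensity $t(2\pi x^3)^{-1/2}dx$, conditioned to have sum 1. They also showed that eq. (6) lists these points in size-biased order. This means that each is drawn from those remaining with probability proportional to its size.

**Lemma 2.** Let $Q_{n,h}$ be the ranked law of $n+1$ independent variables of density $f_h$, conditioned to have sum 1. If $h\to0$ and $nh\to t>0$, then $Q_{n,h}\to\mathrm{AP}_t$.

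*Proof.* The first $k$ size-biased picks have density

$$
\frac{f_{(n+1-k)h}(r_k)}{f_{(n+1)h}(1)}\prod_{i=1}^k\frac{(n+2-i)\,w_if_h(w_i)}{r_{i-1}} .
$$

This tends pointwise to (7), and hence in total variation by Scheffé's lemma. Finally, the remaining mass $r_k$ in eq. (6) tends to zero as $k\to\infty$. ∎

## 3. Resonance junctions: what decides their weight?

In the space of detunings, the $n$ resonance planes $e_j=0$ meet at a junction of multiplicity $n$. How much of this space yields a prescribed pattern of intensities?

Let $\Delta_n$ be the open simplex of vectors $(w_0,\dots,w_n)$. Put $dw=dw_1\cdots dw_n$ and $U(w)=\sum_\alpha1/w_\alpha$.

**Theorem 1 (junction sum rule).** For any nonzero real $v_1,\dots,v_n$ and any symmetric Borel function $\varphi\ge0$,

$$
\int_{\mathbb R^n}\varphi\big(w(e,v)\big)\,de=\frac{|v_1\cdots v_n|}{n+1}\int_{\Delta_n}\varphi(w)\prod_{\alpha=0}^nw_\alpha^{-3/2}\,dw. \tag{8}
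$$

Inserting $e_j^2$ on the left inserts $A(w)v_j^2+\frac12\sum_{k\ne j}v_k^2$ on the right, where

$$
nA(w)=U(w)-3n-1-\tfrac12n(n-1). \tag{9}
$$

So the weight of such a junction is the product of its couplings, and their ratios play no role. For instance, couplings $(v,v)$ and $(100v,v/100)$ give identical intensity statistics after integration over detunings.

The theorem is in the spirit of Boole's identity and its multidimensional version by Aomoto and Forrester [10], which concerns a different map. Our proof uses the classical idea of taking the trace of a holomorphic form [11].

### 3.1 From dark states to eigenstates

We first derive a standard Jacobian. For the moment, let the bright state have energy $e_0$. By interlacing, the data $(e_0,\ e_1<\dots<e_n,\ v_j>0)$ correspond bijectively to $(E_0<\dots<E_n,\ w\in\Delta_n)$, with $e_0=\sum w_\alpha E_\alpha$.

Both sets of data parametrize the monic polynomials $\chi=\prod(z-E_\alpha)$ and $\chi_d=\prod_{j\geq1}(z-e_j)$, through

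$$
\frac{\chi_d}{\chi}=\sum_\alpha\frac{w_\alpha}{z-E_\alpha},\qquad \frac{\chi}{\chi_d}=z-e_0-\sum_j\frac{v_j^2}{z-e_j}.
$$

Let $\mathcal V$ denote the Vandermonde determinant. Passing from roots to coefficients gives one factor $|\mathcal V|$, and passing from residues to coefficients gives another. Lebesgue measure on the coefficients therefore equals

$$
\mathcal V(E)^2\,dE\,dw=\mathcal V(e)^2\,de_0\,de\prod_j d(v_j^2).
$$

The absolute value of the resultant of $\chi$ and $\chi_d$ equals both $\mathcal V(E)^2\prod w_\alpha$ and $\mathcal V(e)^2\prod v_j^2$. Dividing by it gives

$$
\frac{de_0\,de\,dv}{\prod v_j}=2^{-n}\frac{dE\,dw}{\prod w_\alpha}. \tag{10}
$$

We now return to $e_0=0$. Put $u_\alpha=\sqrt{w_\alpha}$ and $x_\alpha=u_\alpha E_\alpha$, so that $x\in u^\perp$. If $dx$ is Euclidean volume on $u^\perp$, then

$$
\delta\Big(\sum w_\alpha E_\alpha\Big)\,dE=\frac{dx}{\prod u_\alpha}.
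$$

### 3.2 The inverse problem at fixed intensities

Fix $w\in\Delta_n$ and let the energies be complex. Let $Y$ be the set of triples $(E,e,v)$ such that:

- the $E_\alpha$ are distinct and $\sum w_\alpha E_\alpha=0$;
- the $e_j$ are distinct and are the $n$ zeros of $g(z)=\sum w_\alpha/(E_\alpha-z)$, in any order;
- $v_j^2\,g'(e_j)=1$ for each $j$.

Then eq. (3) holds on $Y$. The projection to $x$ makes $Y$ an unramified covering, with $2^nn!$ sheets, of a Zariski open subset of the complexified space $u^\perp$. Over real $x$, all points of $Y$ are real. We need three facts about the map $v:Y\to\mathbb C^n$.

**(i) Its Jacobian has a definite sign at real points.** Define vectors $\psi_j$ by $\psi_j(\alpha)=u_\alpha v_j/(E_\alpha-e_j)$. From $g(e_j)=0$ and $v_j^2g'(e_j)=1$ we get $\psi_j\cdot u=0$ and $\psi_j\cdot\psi_k=\delta_{jk}$, for the bilinear dot product. Hence the $\psi_j$ form a frame of $u^\perp$ with determinant $\pm1$.

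The variation $\delta x=\psi_j$ gives $\delta g=-v_j\,\partial_z[g/(z-e_j)]$. Therefore

$$
\delta F=F^2\,\delta g=-v_j\,\frac{\partial_z[(z-e_j)F]}{(z-e_j)^2}.
$$

The residue of $\delta F$ at $e_k$ is $-2v_k\,\delta v_k$. Using eq. (4),

$$
\delta v_j=b_j,\qquad \delta v_k=-\frac{v_jv_k}{(e_j-e_k)^2}\quad(k\ne j).
$$

Let $J$ be the determinant of this symmetric matrix, so that $\det(\partial v/\partial x)=\pm J$. The quadratic form of the matrix is

$$
\sum_j\zeta_j^2+\sum_{j<k}\frac{(v_k\zeta_j-v_j\zeta_k)^2}{(e_j-e_k)^2}.
$$

Thus $J>0$ at all real points.

**(ii) Real couplings force real energies.** The complex conjugate of $g(e_j)=0$ expresses $e_j$ as a mean of the $E_\alpha$ with strictly positive weights. The number $e_0=0$ is also such a mean. If $v$ is real, the imaginary part of $F(E_\alpha)=0$ reads

$$
\Big(1+\sum_j\frac{v_j^2}{|E_\alpha-e_j|^2}\Big)\operatorname{Im}E_\alpha=\operatorname{Im}e_0+\sum_j\frac{v_j^2}{|E_\alpha-e_j|^2}\operatorname{Im}e_j .
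$$

So each $\operatorname{Im}E_\alpha$ is in turn a strictly positive mean of $\operatorname{Im}e_0,\dots,\operatorname{Im}e_n$. Considering the largest of all these imaginary parts shows that they are all equal. They therefore vanish.

**(iii) Bounded couplings force bounded energies.** Let $v$ be complex, with Hermitian norm $|v|$. Choose $M>1$ with $(M^2-1)^{-1}<\min_\alpha w_\alpha$. One of the $n+1$ disjoint annuli

$$
2lM|v|<|z|<(2l+2)M|v|,\qquad l=0,\dots,n,
$$

contains no $e_j$. On its middle circle $|z|=r$ we have $|F(z)-z|\le|v|/M\le r/M^2$. Hence

$$
\sum_{|E_\alpha|>r}w_\alpha=\Big|\frac1{2\pi i}\oint\Big(\frac1z-\frac1F\Big)dz\Big|\le\frac1{M^2-1}<\min_\alpha w_\alpha .
$$

The sum must be empty, so $|E_\alpha|\le(2n+1)M|v|$ for all $\alpha$. The $e_j$ lie in the convex hull of the $E_\alpha$ and obey the same bound.

### 3.3 Summing over the solutions

For $G=1$ or $G=e_j^2$, define

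$$
\Theta_G(v)=\sum_{\text{points of }Y\text{ over }v}\frac GJ .
$$

Outside a complex hypersurface, the algebraic map $v:Y\to\mathbb C^n$ is an unramified covering of some finite degree $d$. So $\Theta_G$ is holomorphic there. For any ball $\mathcal B\subset\mathbb C^n$, Cauchy–Schwarz and a change of variables give

$$
\int_{\mathcal B}|\Theta_G|^2\,d^{2n}v\le d\int_{v^{-1}(\mathcal B)}|G|^2\,d^{2n}x .
$$

The right side is finite by (iii). A locally square integrable holomorphic function extends across a hypersurface, so $\Theta_G$ is entire.

Scaling $(E,e,v)$ by a common factor preserves $Y$ and $J$. Hence $\Theta_1$ is constant and $\Theta_{e_j^2}$ is a quadratic form. Sign changes of the $v_k$ and permutations of the pairs $(e_k,v_k)$ also preserve $Y$ and $J$. It follows that

$$
\Theta_{e_j^2}=2^nn!\,\Big(Av_j^2+B\sum_{k\ne j}v_k^2\Big),
$$

where $A$ and $B$ depend only on $w$.

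By (i) and (ii), for almost every real $v$ the sum $\Theta_G$ runs over real points only, and $J=|J|$ at each of them. For any test function $\phi$ we therefore have

$$
\int_{Y(\mathbb R)}\phi(v)\,G\,dx=\int_{\mathbb R^n}\phi(v)\,\Theta_G(v)\,dv. \tag{11}
$$

We fix the constants with Gaussians. Note that $\sum v_j^2=\langle0|H^2|0\rangle=\sum x_\alpha^2$. Taking $\phi=e^{-|v|^2/2}$ gives $\Theta_1=2^nn!$.

Next, $\operatorname{Tr}H^2$ and $\langle0|H^4|0\rangle$ give the identities

$$
\sum_\alpha\frac{x_\alpha^2}{w_\alpha}=\sum_je_j^2+2|v|^2,\qquad \sum_\alpha\frac{x_\alpha^4}{w_\alpha}=\sum_jv_j^2e_j^2+|v|^4 .
$$

Average them over a standard Gaussian $x\in u^\perp$, for which $x_\alpha$ has variance $1-w_\alpha$. By eq. (11),

$$
\begin{aligned}
U-n-1&=nA+n(n-1)B+2n,\\
3(U-2n-1)&=3nA+n(n-1)B+n(n+2).
\end{aligned}
$$

These equations give eq. (9), and $B=\frac12$ when $n\ge2$. For $n=1$ the $B$ term is absent.

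Finally, sum eq. (10) over the signs and orderings of the dark states, and remove the ordering of the $E_\alpha$. This gives

$$
\iint\varphi(w)\,\phi(v)\,G\,\frac{de\,dv}{\prod|v_j|}=\frac{2^{-n}}{(n+1)!}\int_{\Delta_n}\varphi(w)\prod_\alpha w_\alpha^{-3/2}\Big[\int_{Y(\mathbb R)}\phi\,G\,dx\Big]dw .
$$

With eq. (11), this proves the theorem for almost every $v$.

Now let $\varphi$ be continuous with compact support in $\Delta_n$. By (iii), the integrand on the left of eq. (8) has bounded support, locally uniformly in $v$. Both sides are then continuous in $v$, with or without $e_j^2$, so they agree whenever all $v_j\neq0$. Such functions $\varphi$ determine the two measures. ∎

## 4. From one junction to a regular bath

**Theorem 2.** In every regular bath, the ranked intensities have the law $\mathrm{AP}_t$ with $t=\sqrt{2\pi}\,\rho\langle|v|\rangle$.

Both sides of eq. (8) have infinite total mass, so we need a cutoff that is tractable on both sides. The weight $e^{-\delta U}$ serves this purpose.

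The residues of $F'^2/F$ sum to 1, and the residue at $E_\alpha$ is $1/w_\alpha$. Computing the residues at the $e_j$ from eq. (4) gives

$$
U=1+\sum_j\Big[\frac{(e_j-s_j)^2}{v_j^2}+3b_j\Big]. \tag{12}
$$

Thus $e^{-\delta U}$ is roughly a Gaussian cutoff on each detuning. The proof makes this precise.

*Proof.* By (P1) and Lemma 1, it is enough to treat $\nu$ supported in an interval $[v_-,v_+]$ with $v_->0$.

Retain each point of $\xi$ with probability $e^{-\delta e^2/v^2}$, using the same independent uniform marks for all $\delta$. The resulting finite baths $\xi_\delta$ increase to $\xi$ as $\delta\downarrow0$. So $w(\xi_\delta)\to w(\xi)$ in probability.

The number $n$ of retained points is Poisson with mean $\kappa\sqrt{\pi/\delta}$. With $h=\sqrt{2\delta}$, we have $nh\to t$ in probability. Given $n$ and the couplings, the $e_j$ are independent centered Gaussians of variances $v_j^2/2\delta$. Define

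$$
R_\delta=\exp\Big[-\delta\Big(U-\sum_je_j^2/v_j^2\Big)\Big],
$$

and let $\varphi$ be a bounded continuous function of the ranked intensities.

*Step 1: the reweighted bath is exactly solvable.* We have $f_h(w)=\sqrt{\delta/\pi}\,w^{-3/2}e^{-\delta/w}$. Theorem 1 therefore gives

$$
\begin{aligned}
\mathbb E[R_\delta\varphi\mid n,v]&=\frac{(\delta/\pi)^{n/2}}{n+1}\int_{\Delta_n}\varphi\prod_\alpha w_\alpha^{-3/2}e^{-\delta/w_\alpha}\,dw\\
&=e^{-\delta(n+1)^2}\,Q_{n,h}(\varphi).
\end{aligned}
$$

By Lemma 2,

$$
\mathbb E\big[R_\delta\,\varphi(w(\xi_\delta))\big]\to e^{-t^2/2}\,\mathrm{AP}_t(\varphi),\qquad \mathbb E R_\delta\to e^{-t^2/2}. \tag{13}
$$

*Step 2: the weights $R_\delta$ are uniformly integrable.* By the second part of Theorem 1, a factor $\sum_je_j^2/v_j^2$ under the integral may be replaced by

$$
nA+\frac12\sum_{j\ne k}\frac{v_k^2}{v_j^2}\le U+\frac{n^2v_+^2}{2v_-^2}.
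$$

Consequently

$$
\mathbb E[R_\delta\log R_\delta\mid n,v]\le\frac{v_+^2}{2v_-^2}\,\delta n^2e^{-\delta(n+1)^2}\le\frac{v_+^2}{2v_-^2}.
$$

Since $R\log R\ge-1$, this bound implies uniform integrability.

*Step 3: the weights do not see the nearby levels.* Let $R_\delta^L$ be the weight computed after deleting all points with $|e|\le L$. It is independent of the part of $\xi$ in that window. The Appendix shows that, for fixed $L$,

$$
\log R_\delta-\log R^L_\delta\to0\quad\text{in probability}. \tag{14}
$$

*Step 4: conclusion.* Let $\Phi=\varphi(w(\xi))$, and let $\Phi_L$ be its conditional expectation given the points with $|e|\le L$. By martingale convergence, $\Phi_L\to\Phi$.

In the first expectation of eq. (13), replace $\varphi(w(\xi_\delta))$ by $\Phi_L$, and replace $R_\delta$ by $\min(R_\delta,M)$. By Step 2, the upper limit of the error as $\delta\to0$ is arbitrarily small when $L$ and $M$ are large.

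By eq. (14), we may then replace $\min(R_\delta,M)$ by $\min(R_\delta^L,M)$, and the expectation factorizes. Undoing these replacements in each factor gives

$$
\mathbb E\big[R_\delta\,\varphi(w(\xi_\delta))\big]-\mathbb E[R_\delta]\,\mathbb E[\Phi]\to0 .
$$

Together with eq. (13), this yields $\mathbb E[\Phi]=\mathrm{AP}_t(\varphi)$. ∎

## 5. Dilution factors and survival probabilities

### 5.1 The exact distribution

By Theorem 2, at every coupling strength,

$$
\boxed{\;\sigma\ \overset{\rm law}{=}\ \sum_{k\ge1}\frac{t^4Z_k^4}{(t^2+S_{k-1})^2\,(t^2+S_k)^2}\;} \tag{15}
$$

There is also an integral formula. Apply the exponential formula to the Poisson process of sec. 2.3, and impose the sum 1 by Fourier inversion. The result is

$$
\langle e^{-s\sigma}\rangle=\frac1{2\pi f_t(1)}\int_{\mathbb R}\exp\Big[ik-t\int_0^\infty\frac{1-e^{-ikx-sx^2}}{\sqrt{2\pi x^3}}\,dx\Big]dk .
$$

The integral converges because its integrand is $O(e^{-t\sqrt{|k|}})$.

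### 5.2 What does the LRMT formula describe?

For $k=1$, the density (7) is exactly eq. (1) with $\gamma=\kappa$. So the LRMT formula is the law of $W_1$, the intensity of one line chosen with probability equal to its intensity.

The dilution factor is the conditional mean of $W_1$ given the spectrum. The two therefore have the same mean,

$$
\langle\sigma\rangle=\Big\langle\frac{Z_1^2}{t^2+Z_1^2}\Big\rangle=1-\pi\kappa\,e^{\pi\kappa^2}\operatorname{erfc}(\sqrt\pi\,\kappa). \tag{16}
$$

For complex Gaussian couplings this reproduces the exact mean of ref. [6]. The two distributions differ, however, in three ways.

**1. The dilution factor self-averages.** By eq. (7), the pair density of the intensities is

$$
\frac{t^2}{2\pi}(w_1w_2)^{-3/2}\,\frac{f_t(1-w_1-w_2)}{f_t(1)} .
$$

Integrate $w_1^2w_2^2$ against it at fixed $w_1+w_2=y/(t^2+y)$, and add the diagonal term $\langle\sum w_\alpha^4\rangle=\langle W_1^3\rangle$. This gives

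$$
\langle\sigma^2\rangle=\langle W_1^3\rangle+\frac t{16}\int_0^\infty\frac{y^2e^{-y/2}}{(t^2+y)^{5/2}}\,dy .
$$

For large $t$, the two terms are $15t^{-6}$ and $t^{-4}-15t^{-6}$, while $\langle\sigma\rangle^2=t^{-4}-6t^{-6}$. All three hold up to $O(t^{-8})$. Hence

$$
\frac{\operatorname{Var}\sigma}{\langle\sigma\rangle^2}=\frac6{t^2}+O(t^{-4}). \tag{17}
$$

For eq. (1), the same ratio tends to the Porter–Thomas value 2.

**2. Very small dilution factors are extremely rare.** If $S_k\ge t^2$, the first $k$ lines carry at least half of the intensity, so $\sigma\ge1/(4k)$. Therefore

$$
\Pr\Big(\sigma<\frac1{4k}\Big)\le\Pr(S_k<t^2)\le\frac{(t^2/2)^{k/2}}{\Gamma(k/2+1)} . \tag{18}
$$

Equation (1) assigns this event a probability of order $k^{-1/2}$.

**3. At weak coupling the second peak lies at $\sigma=\frac12$.** Given $W_1=w$, eq. (6) shows that the other lines, rescaled to have sum 1, follow $\mathrm{AP}_{t/\sqrt{1-w}}$. As $t\to0$ they reduce to one line, so $\sigma\to w^2+(1-w)^2$. Also, $\sigma<b$ forces $W_1<\sqrt b$. Dominated convergence in eq. (7) then gives, for $\frac12<a<b<1$,

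$$
\lim_{\kappa\to0}\frac{\Pr(a<\sigma<b)}{\kappa}=\int_a^b\frac{\sqrt2\,d\sigma}{(1-\sigma)^{3/2}\sqrt{2\sigma-1}} . \tag{19}
$$

This limiting density peaks at $1$ and at $\frac12$. Equation (1) places its second peak at 0.

### 5.3 The survival probability at long times

Let $P(\tau)=|\sum_\alpha w_\alpha e^{-iE_\alpha\tau}|^2$.

**Corollary.** In a regular bath, as $\tau\to\infty$, $P(\tau)$ converges in law to $|\sum_kW_ke^{i\theta_k}|^2$. Here the $\theta_k$ are uniform phases, independent of each other and of the $W_k$.

*Proof.* By (P2), we may replace $F$ by $F-c$, with $c$ uniform on $[0,1]$ and independent of the bath. Between consecutive poles there is one zero $E_\alpha(c)$, and $dE_\alpha/dc=w_\alpha(c)$.

By Theorem 2 and eq. (7), almost surely no finite set of intensities satisfies an integer relation. So, for almost every bath, each nontrivial finite integer combination $\sum k_\alpha E_\alpha(c)$ has nonzero derivative for almost every $c$. The Riemann–Lebesgue lemma then gives

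$$
\int_0^1\phi(c)\,e^{-i\tau\sum k_\alpha E_\alpha(c)}\,dc\to0
$$

for every integrable $\phi$. Any finite set of phases thus becomes uniform, and independent of $c$ and of the bath. The remaining lines change the amplitude by at most their total intensity, which can be made arbitrarily small in probability. ∎

## 6. Tiers, large molecules and the ergodicity threshold

### 6.1 When is the bath regular?

Let the bright state couple to $K$ branches of at most $N$ states each. Branch $i$ has Hamiltonian $X_i+H_i$, where $H_i$ is arbitrary and may contain many strongly mixed tiers. The scalar offsets $X_i$ are independent, with a common bounded Lipschitz density $p$. One doorway state in branch $i$ couples to $|0\rangle$ with strength $\lambda_i/K$, where $0<\lambda_i\le\Lambda$.

Let $\varepsilon_{i\beta}$ be the distinct eigenvalues of $H_i$ on which the doorway has weights $q_{i\beta}>0$. Put $v_{i\beta}=\lambda_i\sqrt{q_{i\beta}}$.

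**Theorem 3.** Let $K\to\infty$ with $N$ and $\Lambda$ fixed, and assume the following.

- (a) The measures $K^{-1}\sum_{i,\beta}\delta_{(\varepsilon_{i\beta},v_{i\beta})}$ converge weakly to a finite measure $m$ on $\mathbb R\times(0,\Lambda]$.
- (b) The fraction of branches with two levels closer than $\eta$ tends to zero as $K\to\infty$ and then $\eta\to0$.

If $\kappa=\int v\,p(-\varepsilon)\,dm$ is positive, then the intensities converge in law to $\mathrm{AP}_{\sqrt{2\pi}\kappa}$.

Both assumptions hold almost surely for independent, identically distributed branches.

*Proof.* Multiply the Hamiltonian by $K$. The dark eigenstates then have energies $e=K(X_i+\varepsilon_{i\beta})$ and couplings $v_{i\beta}$.

A branch puts a level in $[-L,L]$ with probability $O(1/K)$. By (b), the expected number of branches that put two levels there tends to zero. By (a), the mean measure of the levels converges to $de\,\nu(dv)$, where $\nu$ is the $v$-marginal of $p(-\varepsilon)\,dm$. The Poisson limit theorem for superpositions of independent sparse processes [12] shows that the levels converge locally to the regular bath with this intensity.

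It remains to control the levels with $|e|>L$. Uniformly in $K$, the mean of $\sum_{|e|>L} v^2/e^2$ is $O(1/L)$. By independence of the branches, the variance of $\sum_{|e|>L} v^2/e$ is also $O(1/L)$. The mean of the latter sum is

$$
\frac1K\sum_{i,\beta}v_{i\beta}^2\int_{L/K}^\infty\frac{p(s-\varepsilon_{i\beta})-p(-s-\varepsilon_{i\beta})}{s}\,ds .
$$

Since $p$ is Lipschitz and integrable, the integral converges uniformly to a bounded continuous function of $\varepsilon_{i\beta}$. By (a), the mean tends to a constant $c$ that does not depend on $L$.

For $|z|\le L/2$ and $|e|>L$ we have $|(e-z)^{-1}-e^{-1}|\le2|z|/e^2$. On compact sets of $z$, the distant levels therefore contribute $c+O(L^{-1/2})$ in probability as $K\to\infty$. Letting $L\to\infty$, we find that $F$ and its poles converge jointly in law to those of the regular bath, with $c$ added to $F$.

Skorokhod's representation theorem, Lemma 1, (P2) and Theorem 2 complete the proof. ∎

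As an example, take the $f$-mode Fermi resonance Hamiltonian

$$
H=\sum_{j=0}^{f-1}\omega_j\hat n_j+\sum_{1\le j<k}\Big[X_{jk}\hat n_j\hat n_k+\frac{\lambda_{jk}}K\big(a_0^\dagger a_ja_k+\text{h.c.}\big)\Big],
$$

with $K=\binom{f-1}2$ and independent cross anharmonicities $X_{jk}$ of density $p$. The fundamental of mode 0 and the $K$ combination states span an invariant subspace. This is the case $N=1$, with $\varepsilon_{jk}=\omega_j+\omega_k-\omega_0$. Whenever (a) holds with $\kappa>0$, the dilution factor of the fundamental converges in law to eq. (15) as $f\to\infty$.

### 6.2 Is $T=1$ the threshold?

In Theorem 3, deeper tiers change $\kappa$ but not the form of the law. For branches that are narrow on the scale of $p$, they multiply the first-tier value $\kappa_1$ by

$$
\Big\langle\sum_\beta\sqrt{q_\beta}\Big\rangle=\langle q^{-1/2}\rangle ,
$$

where $q$ is a size-biased doorway weight and the $\lambda_i$ are taken equal.

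Suppose that $q$ follows eq. (1). Then the most probable value of $1/q-1$ is $2\pi\gamma^2/3$. Using this value in place of the average gives $\gamma^2=\kappa_1^2(1+2\pi\gamma^2/3)$, which is precisely the relation between $\gamma$ and $T$ in eq. (1). The true average $\langle q^{-1/2}\rangle$, however, is infinite.

This has a concrete consequence with only two tiers. Let all $\lambda_i=\lambda$. Let each doorway have internal energy zero and couple with strength $\lambda'/K'$ to $K'$ states, whose internal energies are independent with density $p$. Assume $p(0)>0$. Then

$$
\lim_{K'\to\infty}\lim_{K\to\infty}\langle\sigma\rangle=0\qquad\text{for all }\lambda,\lambda'>0 . \tag{20}
$$

To see this, apply Theorem 3 inside a branch. The weights $q_\beta$ converge to an Aldous–Pitman sequence. A line of weight $q$ lies within $\lambda'/\sqrt{qK'}$ of zero, because the energy variance of the doorway is $\lambda'^2/K'$.

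By eq. (6), $\sqrt{W_k}\sim t|Z_k|/k$, so $\sum_k\sqrt{W_k}=\infty$ almost surely. Fatou's lemma gives $\kappa\to\infty$, and eq. (16) gives eq. (20).

Thus a value $T<1$ computed from the direct couplings does not keep $\sigma$ away from zero at large connectivity. The mechanism is the logarithm known from Anderson localization on trees [13].

## 7. Concluding thoughts and future challenges

In a regular bath, the single number $\rho\langle|v|\rangle$ fixes the joint law of all the intensities. This universality follows from an identity that already holds at each finite junction. It explains why eq. (1) gives correct mean dilution factors in such baths once $\gamma$ is identified with $\kappa$. It also shows that histograms of $\sigma$ should be compared with eq. (15), while eq. (1) should be compared with intensity-weighted histograms of individual lines.

The results have definite limits. Theorem 1 concerns detunings of dark *eigenstates* at fixed couplings. Theorem 2 requires those eigenstates to be uncorrelated. We have not shown that the strongly coupled three-mode model of ref. [5] meets these conditions. Two further problems remain open: baths with level repulsion, and tier models whose depth grows with their connectivity. The second is the setting in which a sharp ergodicity transition is expected.

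## Appendix: Proof of eq. (14)

By eq. (12),

$$
-\frac{\log R_\delta}{\delta}=1+3n+\sum_j\frac{s_j^2-2e_js_j}{v_j^2}+3\sum_{j\ne k}\frac{v_k^2}{(e_j-e_k)^2}.
$$

Let $I$ be the set of retained points with $|e|\le L$. Below, $C$ denotes almost surely finite random constants that depend on $\xi$ and $L$ but not on $\delta$. Since $\xi_\delta\subset\xi$,

$$
|I|\le C,\qquad \sum_j\frac1{(1+|e_j|)^{2}}\le C,\qquad |e_j-e_k|\ge\frac{1+|e_j|}C\quad(k\in I,\ j\ne k).
$$

The pair terms that involve $I$ therefore sum to at most $C$. For $j\in I$, Cauchy–Schwarz gives $s_j^2\le Cn$.

For $j\notin I$, write $s_j=s_j'+s_j''$, where $s_j''$ is the contribution of $I$. Then $|s_j''|\le C/(1+|e_j|)$. Deleting $I$ changes the $j$th numerator by

$$
(s_j'')^2+2s_j's_j''-2e_js_j'' .
$$

Put $D=\sum_{j\ne k}(e_j-e_k)^{-2}$. Cauchy–Schwarz gives $\sum_j(s_j')^2\le v_+^4\,nD$. Altogether,

$$
|\log R_\delta-\log R_\delta^L|\le C\delta\big(1+n+\sqrt{nD}\big).
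$$

Now $n=O(\delta^{-1/2})$ in probability. The expected number of pairs closer than $\eta\sqrt\delta$ is $O(\eta)$. The remaining pairs contribute $O(1/(\eta\delta))$ to the mean of $D$. Hence $D=O(\delta^{-1})$ in probability, and the right side above is $O(\delta^{1/4})$ in probability. ∎
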